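\documentclass[10pt]{article}

\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{theorem}
\theorembodyfont{\upshape}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\RRd}{\mathbb{R}^d}
\newcommand{\ZZd}{\mathbb{Z}^d}
\newcommand{\G}{\mathcal{G}_\rho}
\newcommand{\E}{\mathcal{E}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\rint}[2]{\langle #1 , #2 \rangle_{\rho}}
\newcommand{\zint}[2]{\langle #1 , #2 \rangle_{\rho,0}}
\newcommand{\dnorm}[1]{\langle\langle #1 \rangle\rangle_{\rho}}

\begin{document}

\begin{center}
\vspace*{5mm}
{\bf\Large A Direct Proof of the Symmetry of the Diffusion\\[1mm]
Coefficient in Asymmetric Simple Exclusion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{4mm}

\begin{quote}\small
ABSTRACT: We give a short, self-contained proof of Loulakis' theorem that
the diffusion coefficient of an asymmetric simple exclusion process is
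symmetric. Testing the fluctuation-dissipation equation against its own
reflected correctors exhibits the coefficient as a limit of explicit
symmetric matrices.
\end{quote}

\section{Introduction}

Much of what is known about the diffusive behaviour of the asymmetric simple
exclusion process in $d\ge3$ rests on the fluctuation-dissipation theorem
\cite{EMY,LY}. It supplies the viscous term in the incompressible limit
\cite{EMY}, in the correction to Euler hydrodynamics \cite{LOY1}, in the
equilibrium fluctuations \cite{CLO}, and in the evolution of profiles that do
not vary along the drift \cite{LSV}.

The theorem provides a matrix $D$, the {\em diffusion coefficient}, and local
functions $f_i$, the {\em correctors}, such that the normalized currents
$w_i$ satisfy
\begin{equation}
w_i\approx\sum_{j=1}^d D_{ij}\,(\xi(0)-\xi(e_j))+Lf_i
\label{flux}
\end{equation}
with an arbitrarily small error in a suitable norm. Landim, Olla and Yau
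\cite{LOY1,LOY2} asked whether $D$ is symmetric. Without reversibility this
is not automatic: an exclusion process with configuration-dependent rates can
have a non-symmetric diffusion matrix \cite{DGG}.

Loulakis \cite{L} proved that $D$ is symmetric, and his key observation is
that reflecting space reverses time. Following \cite{LOY2}, he writes
$D^{-1}$ in terms of an operator $T$ on the Hilbert space of fluctuations and
shows that the reflection intertwines $T$ with its adjoint. This requires the
decomposition theorem of \cite{EMY} for both the process and its reversal, a
norm bound to extend $T$, a table of inner products, and the identification
of $T^*$.

In this note we keep the reflection and dispense with the rest. We test
(\ref{flux}) against the reflected correctors, obtain one exact identity, and
bound its error term by the Schwarz inequality. No Hilbert space structure
beyond the formula for the norm is used. Testing an equation against
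correctors of the adjoint problem is a classical idea of Murat and Tartar in
homogenization \cite{MT}; here the reflection provides those correctors for
free.

\section{Notation and Results}

The setting is that of \cite{L}. Let $p$ be a finitely supported probability
on $\ZZd$ with $p(0)=0$, whose support generates $\ZZd$, and put
$S_{ij}=\half\sum_z p(z)z_iz_j$. For a local function $f$ on
$\{0,1\}^{\ZZd}$ let
\begin{equation}
Lf(\xi)=\sum_{x,y}p(y-x)\,\xi(x)(1-\xi(y))\,\big(f(\xi^{x,y})-f(\xi)\big),
\label{generator}
\end{equation}
where $\xi^{x,y}$ is $\xi$ with the values at $x$ and $y$ exchanged. Write
$\langle\cdot\rangle_\theta$ and $\langle\cdot,\cdot\rangle_\theta$ for the
mean and the $L^2$ inner product under the Bernoulli product measure of
density $\theta$. Let $L^*$ be given by (\ref{generator}) with $p(-\,\cdot)$
in place of $p$, and let $L^s=(L+L^*)/2$. We use the standard fact that
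$\langle Lf,g\rangle_\theta=\langle f,L^*g\rangle_\theta$ for local $f,g$
(see e.g.\ \cite{KLO}). In particular $\langle Lf\rangle_\theta=0$. These
operators commute with the shifts $\tau_xf(\xi)=f(\xi(x+\cdot))$.

Fix $0<\rho<1$ and set $\chi=\rho(1-\rho)$. The current from $x$ to $y$ is
\[
J_{x,y}=p(y-x)\,\xi(x)(1-\xi(y))-p(x-y)\,\xi(y)(1-\xi(x)),
\]
so that $J_{y,x}=-J_{x,y}$ and $L\xi(x)=-\sum_yJ_{x,y}$. The current in
direction $e_i$, its normalized version, and the density gradient are
\[
W_i=\half\sum_z z_iJ_{0,z},\qquad
w_i=W_i-\langle W_i\rangle_\rho-(\xi(0)-\rho)
\frac{d}{d\theta}\langle W_i\rangle_\theta\Big|_{\theta=\rho},\qquad
\nabla_i=\xi(0)-\xi(e_i).
\]

Let $\G$ consist of the local functions $g$ for which
$\langle g\rangle_\theta$ and $\frac{d}{d\theta}\langle g\rangle_\theta$ both
vanish at $\theta=\rho$. It contains $w_i$, $\nabla_i$ and $Lf$ for every
local $f$. For $f,g\in\G$ put
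\[
\zint{g}{f}=\sum_x\rint{g}{\tau_xf},\qquad
t_k(g)=\sum_x x_k\rint{g}{\xi(x)},
\]
\[
\E(f)=\zint{f}{-L^sf}=-\zint{Lf}{f}.
\]
These sums are finite, because a centred local function is orthogonal to
every function of the sites outside its support. The pairing
$\zint{\cdot}{\cdot}$ is symmetric. The quadratic form $\E$ is the Dirichlet
form per unit volume; it is non-negative, so $\E^{1/2}$ is a seminorm. The
squared norm of the space of fluctuations is
\begin{equation}
\dnorm{g}=\sup_{\alpha\in\RRd}\Big(2\sum_{k=1}^d\alpha_kt_k(g)
-\chi\,\alpha\cdot S\alpha\Big)
+\sup_{f\in\G}\Big(2\zint{g}{f}-\E(f)\Big).
\label{var}
\end{equation}
The diffusion coefficient is defined by requiring that
$w_i-\sum_jD_{ij}\nabla_j$ lie in the closure of $L\G$, that is,
\begin{equation}
\inf_{f\in\G}\ \dnorm{\,w_i-\sum_{j=1}^dD_{ij}\nabla_j-Lf\,}=0,
\qquad i=1,\ldots,d.
\label{difcoef}
\end{equation}
That such a matrix exists in $d\ge3$ is the fluctuation-dissipation theorem
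\cite{EMY,LY}. Our argument does not use that theorem, nor any restriction on
the dimension or the drift. (At $\rho=0$ and $\rho=1$ the form (\ref{var})
vanishes identically, so (\ref{difcoef}) defines nothing; values assigned
there by continuity inherit the symmetry.)

\begin{theorem}[Loulakis \cite{L}]
Every matrix $D$ that satisfies (\ref{difcoef}) is symmetric.
\label{main}
\end{theorem}

\section{Some Properties of the Pairings}

Let $Rf(\xi)=f(\xi(-\,\cdot))$. This involution preserves the Bernoulli
measures and $\G$, and $R\tau_x=\tau_{-x}R$. The substitution
$(x,y)\to(-x,-y)$ in (\ref{generator}) gives the relation $RL=L^*R$ of
\cite{L}. Hence, for all local $f$ and $g$,
\begin{equation}
\rint{Lf}{Rg}=\rint{L^*Rf}{g}=\rint{Lg}{Rf}.
\label{reflection}
\end{equation}

\begin{lemma}
For $f,g\in\G$ and $1\le i,k\le d$:
\begin{itemize}
\item[$(i)$] $\zint{Lf}{Rg}=\zint{Lg}{Rf}$, and $\E(Rf)=\E(f)$;
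\item[$(ii)$] $t_k(Lf)=-\zint{w_k}{Rf}$;
\item[$(iii)$] $t_k(w_i)=-\chi S_{ik}$, \ $t_k(\nabla_i)=-\chi\delta_{ik}$,
\ and \ $\zint{\nabla_i}{f}=0$.
\end{itemize}
\label{identities}
\end{lemma}
{\bf Proof:} $(i)$ Apply (\ref{reflection}) to $f$ and $\tau_xg$ and sum over
$x$. The choice $g=Rf$ gives the second assertion.

$(ii)$ By (\ref{reflection}), $\rint{Lf}{\xi(x)}=\rint{L\xi(-x)}{Rf}$. Since
$Rf$ is local and centred, the sums below are finite, and the antisymmetry of
$J$ gives
\begin{align*}
t_k(Lf)&=-\sum_xx_k\rint{L\xi(x)}{Rf}=\sum_{x,y}x_k\rint{J_{x,y}}{Rf}\\
&=-\half\sum_{x,y}(y_k-x_k)\rint{J_{x,y}}{Rf}=-\sum_x\rint{\tau_xW_k}{Rf}.
\end{align*}
We may replace $W_k$ by $w_k$, because their difference is affine in $\xi(0)$
and every $h\in\G$ satisfies $\langle h\rangle_\rho=0$ and
\[
\sum_x\rint{h}{\xi(x)-\rho}
=\chi\,\frac{d}{d\theta}\langle h\rangle_\theta\Big|_{\theta=\rho}=0.
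\]
The first equality holds for any local $h$: for $h=\prod_{x\in A}\xi(x)$ both
sides equal $|A|\rho^{|A|}(1-\rho)$.

$(iii)$ In $t_k(w_i)$ only sites $x\neq0$ contribute. For those,
$\rint{w_i}{\xi(x)}$ is the covariance of $W_i$ and $\xi(x)$, which comes
from the single term $\half x_iJ_{0,x}$. Therefore
\[
t_k(w_i)=-\frac{\chi}{2}\sum_xx_ix_k\big(\rho\,p(x)+(1-\rho)\,p(-x)\big)
=-\chi S_{ik}.
\]
In $t_k(\nabla_i)$ only $x=e_i$ contributes, and the sum defining
$\zint{\nabla_i}{f}$ telescopes.\qquad$\Box$

\begin{lemma}
If $f,g\in\G$ and $\dnorm{g}\le\varepsilon^2$ with $\varepsilon\ge0$, then
\[
|t_k(g)|\le\varepsilon\,(\chi S_{kk})^{1/2},\qquad
|\zint{g}{f}|\le\varepsilon\,\E(f)^{1/2}.
\]
\label{schwarz}
\end{lemma}
{\bf Proof:} Each supremum in (\ref{var}) is non-negative, hence at most
$\varepsilon^2$. Insert $\lambda e_k$ in the first and $\lambda f$ in the
second, and optimize over $\lambda\in\mathbb{R}$.\qquad$\Box$

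\section{The Diffusion Matrix}

Given a matrix $D$ and any $f_1,\ldots,f_d\in\G$, let
\[
r_i=w_i-\sum_{j=1}^dD_{ij}\nabla_j-Lf_i
\]
be the error in (\ref{flux}). By Lemma \ref{identities}$(ii)$ and $(iii)$,
\begin{align*}
t_k(r_i)&=\chi D_{ik}-\chi S_{ik}+\zint{w_k}{Rf_i},\\
\zint{r_i}{Rf_k}&=\zint{w_i}{Rf_k}-\zint{Lf_i}{Rf_k}.
\end{align*}
Adding the two lines, we obtain
\begin{equation}
\chi D_{ik}-M_{ik}=t_k(r_i)+\zint{r_i}{Rf_k},
\label{key}
\end{equation}
where
\[
M_{ik}=\chi S_{ik}-\zint{w_i}{Rf_k}-\zint{w_k}{Rf_i}+\zint{Lf_i}{Rf_k}.
\]
The matrix $M$ is symmetric by Lemma \ref{identities}$(i)$. It remains to
make the right side of (\ref{key}) small.

\medskip\noindent
{\bf Proof} (of Theorem \ref{main}): By (\ref{difcoef}) there are
$f_i^n\in\G$, $n\ge1$, whose errors satisfy $\dnorm{r_i^n}\le n^{-2}$. Let
$M^n$ be the corresponding symmetric matrices.

The correctors have bounded energy. Indeed, $\phi=f_k^n-f_k^1$ satisfies
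$-L\phi=r_k^n-r_k^1$, so Lemma \ref{schwarz} gives
\[
\E(\phi)=\zint{r_k^n}{\phi}-\zint{r_k^1}{\phi}\le2\,\E(\phi)^{1/2}.
\]
Thus $\E(Rf_k^n)^{1/2}=\E(f_k^n)^{1/2}\le\E(f_k^1)^{1/2}+2$. Applying Lemma
\ref{schwarz} to (\ref{key}), we find
\[
|\chi D_{ik}-M^n_{ik}|\le
\frac1n\Big((\chi S_{kk})^{1/2}+\E(f_k^1)^{1/2}+2\Big)\longrightarrow0.
\]
So $D=\chi^{-1}\lim_nM^n$ is a limit of symmetric matrices.\qquad$\Box$

\begin{thebibliography}{10}

\bibitem{CLO} Chang, C.C., Landim, C., Olla, S.: {\em Equilibrium
fluctuations of asymmetric simple exclusion processes in dimension $d\ge3$.}
Probab. Theory Relat. Fields {\bf 119} (2001), 381--409.

\bibitem{DGG} De Carlo, L., Gabrielli, D., Gon\c{c}alves, P.: {\em
Hydrodynamic limit of an exclusion process with vorticity.}
arXiv:2109.07897.

\bibitem{EMY} Esposito, R., Marra, R., Yau, H.T.: {\em Diffusive limit of
asymmetric simple exclusion.} Rev. Math. Phys. {\bf 6} (1994), 1233--1267.

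\bibitem{KLO} Komorowski, T., Landim, C., Olla, S.: {\em Fluctuations in
Markov Processes.} Springer, 2012.

\bibitem{LOY1} Landim, C., Olla, S., Yau, H.T.: {\em First order correction
for the hydrodynamic limit of asymmetric simple exclusion processes in
dimension $d\ge3$.} Comm. Pure Appl. Math. {\bf 50} (1997), 149--203.

\bibitem{LOY2} Landim, C., Olla, S., Yau, H.T.: {\em Some properties of the
diffusion coefficient for asymmetric simple exclusion processes.} Ann.
Probab. {\bf 24} (1996), 1779--1808.

\bibitem{LSV} Landim, C., Sued, M., Valle, G.: {\em Hydrodynamic limit of
asymmetric exclusion processes under diffusive scaling in $d\ge3$.} Commun.
Math. Phys. {\bf 249} (2004), 215--247.

\bibitem{LY} Landim, C., Yau, H.T.: {\em Fluctuation-dissipation equation of
asymmetric simple exclusion processes.} Probab. Theory Relat. Fields
{\bf 108} (1997), 321--356.

\bibitem{L} Loulakis, M.: {\em On the symmetry of the diffusion coefficient
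in asymmetric simple exclusion.} J. Stat. Phys. {\bf 119} (2005);
arXiv:math/0410447.

\bibitem{MT} Murat, F., Tartar, L.: {\em H-convergence.} In: Topics in the
Mathematical Modelling of Composite Materials (A. Cherkaev, R. Kohn, eds.),
Birkh\"auser, 1997, 21--43.

\end{thebibliography}
\end{document}
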